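\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{The minimal regular model of $X_1(N)$ and the component groups of $J_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a positive integer and $p$ a prime dividing $N$. For $N=p$, Conrad, Edixhoven and Stein proved that the minimal regular model of $X_1(N)$ has geometrically integral special fiber, so that $J_1(N)$ has connected fibers. We determine the minimal regular model and the component group for every $N$ and every $p$, including $p=2$ and $p=3$. The component group has one cyclic factor for each integer $n=N/p^j$ with $j\geq1$, of order the numerator of $\frac{n^2}{24}\prod_{\ell\mid n}(1-\ell^{-2})$. It is constant, Eisenstein, and generated by rational cuspidal divisors. The proof contracts the components that carry the quotient singularities of the Katz--Mazur model, shows that the result is regular, and diagonalizes its intersection matrix with Siegel units.
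\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1(N)$ be the modular curve over $\Q$ which classifies elliptic curves with a point of order $N$, and let $J_1(N)$ be its Jacobian. Fix a prime $p$ dividing $N$ and write $N=Mp^r$ with $p\nmid M$. We denote by $\Phi_p(N)$ the group of geometric connected components of the fiber at $p$ of the N\'eron model of $J_1(N)$. By a theorem of Raynaud, this group can be read off from the intersection matrix of a regular model of $X_1(N)$. Our goal is to find the minimal regular model and the group $\Phi_p(N)$ in all cases.

Katz and Mazur \cite{KM85} constructed a normal model $X$ of $X_1(N)$. Its special fiber has $r+1$ irreducible components $C_0,\dots,C_r$. At a general point of $C_i$ the elliptic curve is ordinary and the marked point has order $Mp^i$. When $M\geq5$ the model is regular. When $M\leq4$, objects in characteristic $p$ acquire automorphisms, and $X$ can have quotient singularities. If $N$ is a power of $2$ or of $3$, the group acting at the supersingular point has order $24$ or $12$, and the quotient is wild.

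We recall what is known. The component groups of $J_0(N)$ at primes $p\geq5$ were computed by Mazur and Rapoport \cite[Appendix]{Maz77} for squarefree $N$ prime to $6$. Edixhoven \cite{Edi90,Edi91} treated arbitrary $N$ at such primes, and extended Ribet's theorem \cite{Rib88} that these groups are Eisenstein. Lorenzini \cite{Lor95} studied the specialization of cuspidal divisors into them.

For $X_1(N)$, Conrad, Edixhoven and Stein \cite{CES03} settled the case $N=p$. They resolve the tame cyclic quotient singularities of $X$ and then blow down exceptional curves until the fiber is irreducible. For $M\geq5$, Raynaud's theorem applies directly to $X$. This gives an algorithm for $\Phi_p(N)$, and gives the answer at once when $r=1$. We know of no earlier closed formula for general $r$, and of no earlier determination of a regular model for general $N$ with $M\leq4$.

For $n\geq1$ put
\[
\kappa(n)=\frac{n^2}{24}\prod_{\ell\mid n}\left(1-\frac1{\ell^2}\right),
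\]
where $\ell$ runs over primes. The values for $n=1,\dots,6$ are $\frac1{24},\frac18,\frac13,\frac12,1,1$. For $n\geq7$, $\kappa(n)$ is an integer greater than $1$. We abbreviate $\kappa(Mp^i)$ to $\kappa_i$.

\begin{thm}\label{thm:model}
Let $N=Mp^r\geq7$, and let $\gamma\geq0$ be the least integer with $Mp^\gamma\geq7$. Over $W(\overline{\mathbb F}_p)$, the surface obtained from $X$ by contracting the components $C_i$ with $i<\gamma$ is regular and contains no exceptional curve of the first kind. Hence it is the minimal regular model whenever $X_1(N)$ has positive genus. Its special fiber is $\sum_{i=\gamma}^r\varphi(p^{r-i})C_i$, and for $\gamma\leq i\leq j\leq r$ we have
\[
C_i.C_j=-(p-1)^2\sum_{b=\gamma}^{i-1}\kappa_b+
\begin{cases}
(p-1)\kappa_i&\text{if }i<j,\\
-\kappa_i&\text{if }i=j<r,\\
0&\text{if }i=j=r.
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:phi}
For every $N=Mp^r$ we have
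\[
\Phi_p(N)\simeq\bigoplus_{b=0}^{r-1}\Z/\operatorname{num}(\kappa(Mp^b))\Z,
\]
where $\operatorname{num}$ denotes the numerator. Moreover:
\begin{enumerate}
\item[a.] Frobenius acts trivially on $\Phi_p(N)$, so its order is the Tamagawa number of $J_1(N)$ at $p$.
\item[b.] The diamond operators act trivially, and $T_\ell$ acts as $1+\ell$ for every prime $\ell\nmid N$.
\item[c.] The $\Q$-rational cuspidal divisors of degree zero map onto $\bigoplus_{p\mid N}\Phi_p(N)$. In particular, the product of all Tamagawa numbers of $J_1(N)$ divides $\#J_1(N)(\Q)_{\rm tors}$.
\end{enumerate}
\end{thm}

For $N=p$ we recover the theorem of \cite{CES03}. The formula also tells us exactly how far that theorem extends.

\begin{cor}\label{cor:connected}
The fiber at $p$ of the N\'eron model of $J_1(N)$ is connected if and only if $N/p\leq6$. All fibers are connected if and only if $N$ is prime or $N\in\{1,4,6,8,9,10,12,15,25\}$.
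\end{cor}

The proof does not resolve any singularity. It has two main steps.
\begin{itemize}
\item All points with automorphisms lie on the components $C_i$ with $Mp^i\leq4$. We contract these components to one point and prove that this point is regular. In the tame cases, its completed local ring has a filtration whose graded ring is a polynomial ring of modular forms. In the wild cases, two quotients of division polynomials provide local parameters.
\item We exhibit a unitriangular change of basis which diagonalizes the intersection matrix over $\Z$. Up to a constant factor, each new basis vector is the vertical divisor of a quotient of Siegel units, so its intersection numbers are sums of values of the second Bernoulli polynomial.
\end{itemize}

The tame argument is a weighted form of Castelnuovo's criterion; see \cite{ADI23} for weighted blow-downs of smooth stacks. The relation between division polynomials and Siegel units on $X_1(N)$ is developed in \cite{Str23}. The identity that links the vertical multiplicities of a modular form, its horizontal divisor and the intersection matrix is used to bound denominators in \cite[VII.3]{DR73}, and together with Klein forms in \cite{Kli23}. We use it to compute the matrix itself.

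The paper is arranged as follows. Section \ref{sec:group} states Raynaud's theorem and defines the contracted models. Section \ref{sec:units} computes the divisors of the units we need. Section \ref{sec:regular} proves regularity. Section \ref{sec:matrix} computes the intersection matrix and deduces the results above. Two appendices collect the facts we use about the modular curve and the Tate normal form.

\subsection{Notation}

We let $k=\overline{\mathbb F}_p$ and $W=W(k)$, and we write $K$ for the fraction field of $W$. The formation of N\'eron models and of minimal regular models commutes with the base change $\Z_{(p)}\to W$, so we work over $W$. The Jacobian is zero for $N\leq4$, and from now on we assume $N\geq5$.

We write $\cX$ for the compactified moduli stack over $W$ and $X$ for its coarse space; see Appendix \ref{ap:curve}. The universal pair is $(E,P)$, and $Q=MP$. We put
\[
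m_i=\varphi(p^{r-i}),\qquad \beta=\min\{i\geq0: Mp^i\geq5\}.
\]
Note that $\kappa_b=(p^{2b}-p^{2b-2})\kappa_0$ for $b\geq1$. For $x\in\Q/\Z$ with representative $\langle x\rangle\in[0,1)$, we put $B(x)=\langle x\rangle^2-\langle x\rangle+\frac16$. This is an even function.

\section{The component group}\label{sec:group}

\subsection{Description by the intersection matrix}

The following is Raynaud's theorem, in the form given in \cite[\S9.5, Theorem 4 and \S9.6, Theorem 1]{BLR90}.

\begin{thm}\label{thm:raynaud}
Let $X'$ be a regular proper flat model over $W$ of a smooth geometrically connected curve over $K$. Let $\sum_{i\in I}m_iC_i$ be its special fiber, and assume $\gcd(m_i)=1$. The component group of the Jacobian is
\[
\Big\{(n_i)\in\Z^I:\sum m_in_i=0\Big\}\Big/\big\{(V.C_i)_{i\in I}:V\text{ a vertical divisor}\big\}.
\]
A divisor $D$ of degree zero on $X'_K$ specializes to the class of $(\overline D.C_i)_{i\in I}$, where $\overline D$ is its closure.
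\end{thm}

\subsection{The contracted models}

Since $W$ is henselian, any proper subset of the components of the special fiber of a normal proper flat $W$-curve can be contracted. The result is again a normal proper flat $W$-curve, and the contraction is an isomorphism away from those components \cite[\S6.7]{BLR90}.

\begin{defn}
For $0\leq a\leq r$, let $X^{[a]}$ be obtained from $X$ by contracting $C_0,\dots,C_{a-1}$. Thus $X^{[0]}=X$. We keep the notation $C_i$ for the image of $C_i$ when $i\geq a$.
\end{defn}

Every $C_i$ passes through the supersingular points. So for $a\geq1$ the contracted components map to a single point $z_a$, which lies on all the remaining components.

Each cusp has a \emph{parameter} $x\in\frac1N\Z/\Z$, defined up to sign by writing $P=q^x\cdot(\text{root of unity})$ on the Tate curve. We say that the cusp has \emph{type} $i$ if $p^i$ is the exact power of $p$ dividing the order of $x$. By Proposition \ref{prop:cusps}, a cusp of type $i$ specializes to $C_i$ and to no other component. Hence the cusps whose closures pass through $z_a$ are those of type less than $a$.

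By Proposition \ref{prop:rigid}, if $a\geq\beta$ then $X^{[a]}$ is regular except possibly at $z_a$.

\section{Divisors of modular units}\label{sec:units}

\subsection{Siegel units}

Let $(x,y)\in(\frac1N\Z/\Z)^2$ be non-zero and put $w=q^{\langle x\rangle}e^{2\pi iy}$. Up to a root of unity, the Siegel function attached to this torsion point is
\begin{equation}\label{eq:siegel}
g_{(x,y)}=q^{B(x)/2}(1-w)\prod_{n\geq1}(1-q^nw)(1-q^nw^{-1}).
\end{equation}
With the normalization of \cite[Ch.~2, \S1]{KL81}, the functions $g_{(x,y)}^{12N}$ are units on $Y(N)$, and ${\rm GL}_2(\Z/N\Z)$ permutes them through its action on the indices.

\begin{defn}
For an integer $m$ not divisible by $N$, let $G_m$ be the unit on $Y_1(N)_\Q$ given by the $12N$th power of the Siegel function attached to $mP$.
\end{defn}

We write $\ord_q$ for the order at a cusp, normalized so that $\ord_q(q)=1$.

\begin{lem}\label{lem:orders}\leavevmode
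\begin{enumerate}
\item[a.] At a cusp with parameter $x$ we have $\ord_qG_m=6N\,B(mx)$.
\item[b.] If $i\geq\beta$ and $Mp^i\nmid m$, then $G_m$ has order zero along $C_i$.
\item[c.] If $\beta\leq i\leq b<r$, then $G_{Mp^b}$ has order $12Np^{b-i}$ along $C_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from (\ref{eq:siegel}). For the other parts, take a cusp with parameter $x=1/(Mp^i)$. By Propositions \ref{prop:cusps} and \ref{prop:rigid}, the completed local ring of $X$ at its specialization is $W[\zeta_{p^{r-i}}][[t]]$. In this ring, $C_i$ is cut out by a uniformizer of $W[\zeta_{p^{r-i}}]$.

If $mx\neq0$, then (\ref{eq:siegel}) shows that $G_m$ is a power of $t$ times a unit. This proves (b). If $m=Mp^b$ with $i\leq b<r$, then $mP$ is a root of unity $w$ of order $p^{r-b}$. Now $G_m$ is $(1-w)^{12N}$ times a power of $t$ times a unit. The valuation of $1-w$ in $W[\zeta_{p^{r-i}}]$ is $p^{b-i}$, which proves (c).
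\end{proof}

\begin{lem}\label{lem:degrees}
Let $0\leq b<r$ and $0\leq i\leq r$. The part of the divisor of $G_{Mp^b}$ on $X_K$ which is supported at the cusps of type $i$ has degree $12N\,m_i\,h(b,i)$, where
\[
h(b,i)=\begin{cases}
p^i\varphi(p^i)\,\kappa_0&\text{if }i\leq b,\\
-(p-1)p^{2b}\,\kappa_0&\text{if }i>b.
\end{cases}
\]
\end{lem}

\begin{proof}
The geometric points of $X_K$ above the Tate curve are the pairs $\pm P$ of points of exact order $N$. A geometric cusp of width $e$ accounts for $e$ of these pairs, and the order of a function there is $e\cdot\ord_q$. The required degree is therefore $\frac12\sum_P\ord_qG_{Mp^b}$, where $P$ runs over the points of type $i$.

A point $P$ is determined by its prime-to-$p$ part and by $Q=(x',y')$. There are $24\kappa_0$ choices for the prime-to-$p$ part. The type is $i$ exactly when $x'$ has order $p^i$. For each such $x'$, the number of $y'$ for which $Q$ has order $p^r$ is $\varphi(p^r)$ if $i<r$ and $p^r$ if $i=r$. In both cases this number is $p^im_i$. By Lemma \ref{lem:orders}(a), the degree equals
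\[
12N\,m_i\cdot6\kappa_0p^i\sum_{x'\text{ of order }p^i}B(p^bx').
\]
If $i\leq b$, the last sum is $\varphi(p^i)/6$. If $i>b$, multiplication by $p^b$ maps the elements of order $p^i$ onto those of order $p^{i-b}$, with fibers of size $p^b$. The distribution relation $\sum_{p^jx=0}B(x)=p^{-j}/6$ then shows that the sum is
\[
\frac{p^b}{6}\left(p^{b-i}-p^{b-i+1}\right)=-\frac{(p-1)p^{2b-i}}{6}.\qedhere
\]
\end{proof}

\subsection{Division polynomials}

Let $\psi_m$ be the value at $P$ of the $m$th division polynomial of a Weierstrass equation for $E$. It has weight $m^2-1$ under changes of the equation. Consider a finite product
\[
f=\prod_{m\geq2,\ N\nmid m}\psi_m^{n_m}\qquad\text{with}\qquad\sum_{m\geq2}n_m(m^2-1)=0.
\]
Then $f$ is a unit on $Y_1(N)_\Q$. Put $n_1=-\sum_{m\geq2}n_m$, so that $\sum_{m\geq1}n_m=\sum_{m\geq1}n_mm^2=0$.

\begin{lem}\label{lem:division}
Up to a root of unity, $f^{12N}=\prod_{m\geq1}G_m^{n_m}$. In particular, at a cusp with parameter $x$,
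\[
\ord_qf=\frac12\sum_{m\geq1}n_mB(mx).
\]
\end{lem}

\begin{proof}
Over $\mathbb C$, let $P$ correspond to the complex number $z$. In terms of the Weierstrass sigma function we have $\psi_m=\pm\sigma(mz)/\sigma(z)^{m^2}$. Hence $f=\pm\prod_{m\geq1}\sigma(mz)^{n_m}$. The Siegel function at $mz$ is the product of $\sigma(mz)$, an exponential whose argument is proportional to $m^2$, and a twelfth root of the discriminant \cite[Ch.~2, \S1]{KL81}. The last two factors cancel in the product, because $\sum n_mm^2=0$ and $\sum n_m=0$.
\end{proof}

\section{A regular model}\label{sec:regular}

This section proves the following.

\begin{thm}\label{thm:regular}
For every $N\geq5$ and every prime $p\mid N$, the surface $X^{[\beta]}$ is regular.
\end{thm}

If $\beta=0$, this is Proposition \ref{prop:rigid}. Otherwise we must show that $z_\beta$ is a regular point. There are two cases.
\begin{itemize}
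\item The \emph{tame} case: $M\in\{2,3,4\}$, or $M=1$ and $p\geq5$. Here $\beta=1$.
\item The \emph{wild} case: $M=1$ and $p\in\{2,3\}$. Here $p^\beta$ is $8$ or $9$.
\end{itemize}

\subsection{The tame case}

Let $\cC_0\subset\cX$ be the reduced closed substack above $C_0$, and let $\mathcal I$ be its ideal sheaf. Let $\omega$ denote the Hodge bundle. The first lemma holds for all $M$ and $p$.

\begin{lem}\label{lem:conormal}
The stack $\cC_0$ is isomorphic to the compactified modular stack $\cX_1(M)_k$, and $\mathcal I/\mathcal I^2\simeq\omega$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the complement in $\cX$ of the closures of the cusps of non-zero type. It is an open neighborhood of $\cC_0$. At a cusp of type $0$, the point $Q$ is a primitive $p^r$th root of unity $\zeta_{p^r}$ in the formal group $\widehat{\mathbb G}_m$ of the Tate curve. So $Q$ extends to a section of the universal Weierstrass curve over $\mathcal U$.

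The pullback by $Q$ of the zero section is a Cartier divisor on $\mathcal U$ with support $\cC_0$. At a cusp of type $0$ it is cut out by $1-\zeta_{p^r}$ in $W[\zeta_{p^r}][[t]]$, so it has multiplicity one. Since $\cX$ is regular, this divisor is $\cC_0$. Its conormal bundle is therefore that of the zero section, which is $\omega$.

In characteristic $p$ the zero section has exact order $p^r$ in the sense of Drinfeld, because $p^r[0]$ is the kernel of the $r$-fold Frobenius. So the non-cuspidal part of $\cC_0$ is $\cY_1(M)_k$. At the cusps, $\cC_0$ has completed local rings $k[[t]]$. Thus $\cC_0$ is the normalization of $\overline{\mathcal M}_{1,1,k}$ in $\cY_1(M)_k$. This is $\cX_1(M)_k$, since $p\nmid M$.
\end{proof}

In the tame case, $\cX_1(M)_k$ is a weighted projective line $\mathcal P(w_1,w_2)$ and $\omega=\cO(1)$; see \cite[\S2]{Mei22}. The weights and the universal curves are as follows.
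\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$M$&$(w_1,w_2)$&universal curve\\\hline
$1$&$(4,6)$&$y^2=x^3+a_4x+a_6$\\
$2$&$(2,4)$&$y^2=x^3+a_2x^2+a_4x$\\
$3$&$(1,3)$&$y^2+a_1xy+a_3y=x^3$\\
$4$&$(1,2)$&$y^2+a_1xy+a_1a_2y=x^3+a_2x^2$\\\hline
\end{tabular}
\end{center}
In particular, $\bigoplus_{n\geq0}H^0(\cC_0,\omega^{\otimes n})$ is a polynomial ring on two generators of weights $w_1$ and $w_2$, and $H^1(\cC_0,\omega^{\otimes n})=0$ for $n\geq0$.

\begin{prop}
In the tame case, $X^{[1]}$ is regular at $z_1$.
\end{prop}

\begin{proof}
Let $S$ be the completed local ring at $z_1$. The morphism $\cX\to X^{[1]}$ is proper, and its reduced fiber above $z_1$ is $\cC_0$. The direct image of $\cO_\cX$ is the structure sheaf, since $X$ is the coarse space and $X^{[1]}$ is normal. The theorem on formal functions \cite{Ols05} gives
\[
S=\varprojlim_nH^0(\cX,\cO_\cX/\mathcal I^n).
\]
By Lemma \ref{lem:conormal} we have $\mathcal I^n/\mathcal I^{n+1}\simeq\omega^{\otimes n}$. The vanishing of $H^1$ gives exact sequences
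\[
0\to H^0(\cC_0,\omega^{\otimes n})\to H^0(\cO_\cX/\mathcal I^{n+1})\to H^0(\cO_\cX/\mathcal I^n)\to0.
\]
Let $F^n$ be the kernel of $S\to H^0(\cO_\cX/\mathcal I^n)$. Then $S$ is complete for this filtration, $F^1$ is its maximal ideal, and the associated graded ring is $\bigoplus_nH^0(\cC_0,\omega^{\otimes n})$.

Lift the two generators of this graded ring to $u\in F^{w_1}$ and $v\in F^{w_2}$. For $n\geq1$ we have
\[
F^n\subset uF^{n-w_1}+vF^{n-w_2}+F^{n+1},
\]
where $F^j=S$ for $j\leq0$. Successive approximation gives $F^1=(u,v)$. Since $S$ has dimension two, it is regular.
\end{proof}

\subsection{The wild case}

For $M=1$ and $p\leq3$, the cohomology groups used above do not all vanish. We show instead that $C_\beta$ is a smooth Cartier divisor at $z_\beta$. Smoothness will come from the following observation.

\begin{lem}\label{lem:smooth}
Let $C$ be an integral curve over $k$ and $z\in C$ a closed point. If $\cO_{C,z}$ contains an element $v$ with $k(C)=k(v)$, then $C$ is smooth at $z$.
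\end{lem}

\begin{proof}
The ring $\cO_{C,z}$ dominates the discrete valuation ring $k[v]_{(v-v(z))}$ and has the same fraction field. So the two rings are equal.
\end{proof}

\begin{prop}
In the wild case, $X^{[\beta]}$ is regular at $z_\beta$.
\end{prop}

\begin{proof}
Let $S$ be the local ring at $z_\beta$. It is normal of dimension two. If $r>\beta$, define
\[
u=\frac{\psi_8}{\psi_4\psi_3^6},\quad v=\frac{\psi_5}{\psi_3^3}\quad\text{if }p=2,
\qquad\qquad
u=\frac{\psi_9}{\psi_3\psi_2^{24}},\quad v=\frac{\psi_4^2}{\psi_2^2\psi_5}\quad\text{if }p=3.
\]
All four quotients have weight zero. If $r=\beta$, take the same $v$ and put $u=p$.

\textbf{Step 1.} We claim that $v\in S^\times$ and that the divisor of $u$ on $\Spec S$ is $C_\beta$. For $u=p$ this holds because $C_r$ is then the only component and has multiplicity one.

The four quotients are units on $Y_1(N)_K$. So we only have to examine the cusps of type less than $\beta$ and the components $C_i$ with $i\geq\beta$. Such a cusp has parameter $x\in\frac14\Z/\Z$ if $p=2$, and $x\in\frac13\Z/\Z$ if $p=3$. Thus $mx=\pm x$ for every $m$ prime to $p$, while $p^\beta x=p^{\beta-1}x=0$. In each quotient, the exponents $n_m$ with $p\nmid m$ (including $n_1$) sum to zero, and so do the exponents with $p\mid m$. By Lemma \ref{lem:division}, the order at the cusp is zero.

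By Lemma \ref{lem:orders}(b), every $G_m$ that occurs has order zero along all $C_i$ with $i\geq\beta$, except for $G_{p^\beta}$. By parts (b) and (c), the latter has order $12N$ along $C_\beta$ and order zero along $C_i$ for $i>\beta$. This proves the claim.

\textbf{Step 2.} We claim that $v$ generates the function field of $C_\beta$. Use the coordinates $\lambda,\mu,\rho,\sigma$ of Appendix \ref{ap:tate}. At the generic point of $C_\beta$, the point $P$ has order $8$ if $p=2$ and order $9$ if $p=3$. By Lemma \ref{lem:tate}, the function field is $k(\rho)$ in the first case and $k(\sigma)$ in the second. By (\ref{eq:psi}),
\[
v=\frac{\mu-\lambda}{\lambda}=\frac1\rho-1\quad\text{if }p=2,\qquad\qquad v=\frac{\mu^2}{\lambda-\mu}=\sigma\quad\text{if }p=3.
\]
This proves the claim.

\textbf{Step 3.} Since $S$ is normal, Step 1 shows that $uS$ is the prime ideal of $C_\beta$. So $S/uS$ is the local ring of $C_\beta$ at $z_\beta$. It contains the restriction of $v$, so it is a discrete valuation ring by Step 2 and Lemma \ref{lem:smooth}. Therefore $S$ is regular.
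\end{proof}

This completes the proof of Theorem \ref{thm:regular}.

\section{Intersection matrix}\label{sec:matrix}

\subsection{An orthogonal basis}

In this subsection we fix $a$ with $\beta\leq a\leq r$ such that $X^{[a]}$ is regular. Theorem \ref{thm:regular} allows $a=\beta$. All intersection numbers are taken on $X^{[a]}$.

\begin{defn}
For $a\leq b\leq r$, put
\[
E_b=\sum_{i=a}^b\varphi(p^{b-i})\,C_i.
\]
\end{defn}

The divisor $E_r$ is the special fiber. The coefficient of $C_b$ in $E_b$ is $1$, so $E_a,\dots,E_r$ is a $\Z$-basis of the group of vertical divisors. The series $\sum_{j\geq0}\varphi(p^j)T^j=(1-T)/(1-pT)$ has inverse $1-(p-1)\sum_{j\geq1}T^j$. Hence
\begin{equation}\label{eq:inverse}
C_i=E_i-(p-1)\sum_{b=a}^{i-1}E_b.
\end{equation}

\begin{prop}\label{prop:EC}
For $a\leq b<r$ and $a\leq i\leq r$, we have
\[
E_b.C_i=\begin{cases}
0&\text{if }i<b,\\
-\kappa_b&\text{if }i=b,\\
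(p-1)\kappa_b&\text{if }i>b.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $U_0=G_M$, and $U_b=G_{Mp^b}/G_{Mp^{b-1}}$ for $b\geq1$. By Lemma \ref{lem:orders}(b) and (c), the divisor of $U_b$ on $X^{[a]}$ is
\[
\operatorname{div}(U_b)=12N\,E_b+H_b,
\]
where $H_b$ is the closure of a cuspidal divisor. By Lemma \ref{lem:orders}(a), no cusp of type less than $b$ occurs in $H_b$. In particular, $H_b$ avoids the contracted point.

By Proposition \ref{prop:cusps}, a closed point of $X_K$ which is a cusp of type $i\geq a$ has degree $m_i$. Its closure meets $C_i$ with multiplicity one and meets no other component. Lemma \ref{lem:degrees} therefore gives
\[
H_b.C_i=12N\big(h(b,i)-h(b-1,i)\big),
\]
where we set $h(-1,i)=0$. A principal divisor has intersection number zero with $C_i$, so
\[
E_b.C_i=h(b-1,i)-h(b,i).
\]
For $b=0$ this is the asserted value. Suppose $b\geq1$. For $i<b$ the difference is zero. For $i=b$ it is
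\[
-(p-1)p^{2b-2}\kappa_0-(p-1)p^{2b-1}\kappa_0=-\kappa_b.
\]
For $i>b$ it is $(p-1)(p^{2b}-p^{2b-2})\kappa_0=(p-1)\kappa_b$.
\end{proof}

\begin{cor}\label{cor:orthogonal}
The divisors $E_a,\dots,E_r$ are pairwise orthogonal. We have $E_b.E_b=-\kappa_b$ for $b<r$, and $E_r.E_r=0$. The numbers $C_i.C_j$ are given by the formula of Theorem \ref{thm:model} with $a$ in place of $\gamma$.
\end{cor}

\begin{proof}
The divisor $E_{b'}$ involves only the $C_i$ with $i\leq b'$, and $E_r$ is principal. So the first two assertions follow from Proposition \ref{prop:EC}. The last one follows from (\ref{eq:inverse}).
\end{proof}

\subsection{The minimal regular model}

Recall that $\gamma$ is the least integer with $Mp^\gamma\geq7$. We have $\gamma=\beta+1$ if $Mp^\beta\in\{5,6\}$, and $\gamma=\beta$ otherwise.

\begin{lem}\label{lem:exceptional}
Suppose that $N\geq7$ and $Mp^\beta\in\{5,6\}$. Then $C_\beta$ is an exceptional curve of the first kind on $X^{[\beta]}$.
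\end{lem}

\begin{proof}
We have $\beta<r$, so $C_\beta.C_\beta=-\kappa_\beta=-1$ by Corollary \ref{cor:orthogonal}. It remains to show that $C_\beta\simeq\mathbb P^1_k$.

\textbf{Case 1}: $\beta=0$. Then $M\in\{5,6\}$. By Lemma \ref{lem:conormal}, $C_0\simeq X_1(M)_k$, which is smooth of genus zero.

\textbf{Case 2}: $\beta=1$. Then $(M,p)$ is $(1,5)$, $(2,3)$ or $(3,2)$. By Lemma \ref{lem:tate}, the ordinary locus of $C_1$ is smooth, and $k(C_1)=k(\mu)$. The curve $C_1$ is smooth at its cusps of type $1$ by Proposition \ref{prop:cusps}. The only remaining point is $z_1$.

By (\ref{eq:psi}) we have $\mu=-\psi_4/\psi_2^5$. Lemmas \ref{lem:division} and \ref{lem:orders}(b) show that $\mu$ has order zero along each $C_i$ with $i\geq1$. At a cusp of type $0$, the parameter $x$ has order $1$, $2$ or $3$, and
\[
2\ord_q\mu=B(4x)-5B(2x)+4B(x).
\]
This equals $0$ if $x$ has order $1$ or $3$, and $-1$ if $x$ has order $2$. Hence $1/\mu$ is regular at $z_1$. By Lemma \ref{lem:smooth}, $C_1$ is smooth there.
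\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By Theorem \ref{thm:regular}, Lemma \ref{lem:exceptional} and Castelnuovo's criterion \cite[\S9.3]{Liu02}, the surface $X^{[\gamma]}$ is regular. Proposition \ref{prop:cusps} gives the multiplicities, and Corollary \ref{cor:orthogonal} with $a=\gamma$ gives the intersection numbers.

We have $\kappa_b\geq2$ for all $b\geq\gamma$. So if $\gamma<r$, every component has self-intersection at most $-2$. If $\gamma=r$, the only component has self-intersection zero. In neither case is there an exceptional curve of the first kind.
\end{proof}

\begin{ex*}
For $N=32$ and $p=2$, the minimal regular model has components $C_3,C_4,C_5$, of multiplicities $2,1,1$. For $N=81$ and $p=3$, it has components $C_2,C_3,C_4$, of multiplicities $6,2,1$. The two intersection matrices are
\[
\begin{pmatrix}-2&2&2\\2&-10&6\\2&6&-10\end{pmatrix}
\qquad\text{and}\qquad
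\begin{pmatrix}-3&6&6\\6&-39&42\\6&42&-120\end{pmatrix}.
\]
The component groups are $\Z/2\Z\oplus\Z/8\Z$ and $\Z/3\Z\oplus\Z/27\Z$. For $N=25$, the special fiber at $5$ is an integral curve of arithmetic genus $12$.
\end{ex*}

\subsection{Structure of the component group}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
If $N\leq4$, both sides of the isomorphism are trivial. Let $N\geq5$. Since $m_r=1$, we may apply Theorem \ref{thm:raynaud} to $X^{[\beta]}$. Let $\varepsilon_\beta,\dots,\varepsilon_r$ be the standard basis of $\Z^{\{\beta,\dots,r\}}$, and put
\[
v_b=\varepsilon_b-(p-1)\sum_{i>b}\varepsilon_i\qquad(\beta\leq b<r).
\]
The vectors $v_b$ together with $\varepsilon_r$ form a $\Z$-basis. The map $(n_i)\mapsto\sum m_in_i$ sends $\varepsilon_r$ to $1$. It sends $v_b$ to $0$, because $\sum_{i>b}m_i=p^{r-b-1}$. So the $v_b$ form a basis of its kernel.

By Proposition \ref{prop:EC}, the vector $(E_b.C_i)_i$ equals $-\kappa_bv_b$ for $b<r$, and it is zero for $b=r$. Therefore
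\[
\Phi_p(N)=\bigoplus_{b=\beta}^{r-1}(\Z/\kappa_b\Z)\,v_b.
\]
For $b<\beta$, the number $\kappa_b$ is one of $\frac1{24},\frac18,\frac13,\frac12$, so its numerator is $1$. This proves the formula.

We now represent the generators by cusps. For a divisor $d\geq3$ of $N$, let $c_d$ be the cuspidal closed point of $X_1(N)_\Q$ at which $P=w$, where $w^d=q\zeta_{N/d}$. Its residue field is $\Q(\zeta_{N/d})$. For $d=Mp^i$ with $i\geq\beta$, this field is totally ramified at $p$. So $c_{Mp^i}$ remains a single closed point over $K$. It has type $i$, and hence its vector of intersection numbers is $\varepsilon_i$. Thus
\[
\delta_b=c_{Mp^b}-(p-1)\sum_{i>b}c_{Mp^i}
\]
is a $\Q$-rational cuspidal divisor of degree zero which specializes to $v_b$. This proves (a).

Let $D$ be a divisor on $X_K$ supported at cusps of a single type $i\geq\beta$. Its vector of intersection numbers is $(\deg D/m_i)\varepsilon_i$. The type of a cusp is unchanged by the diamond operators and by isogenies of degree prime to $N$. The diamond operators preserve degrees, while $T_\ell$ multiplies them by $1+\ell$. Applying this to the terms of $\delta_b$ proves (b).

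Finally, let $p'\neq p$ be a prime dividing $N$. Each integer $Mp^i$ is divisible by the full power of $p'$ in $N$. So at $p'$, all cusps in the support of $\delta_b$ have the same, maximal, type. Since $\delta_b$ has degree zero, it specializes to zero in $\Phi_{p'}(N)$. This proves the surjectivity in (c). The last assertion follows because cuspidal divisor classes of degree zero are torsion \cite{Dri73}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
The numerator of $\kappa(n)$ is $1$ exactly when $n\leq6$. So $\Phi_p(N)$ is trivial if and only if $N/p\leq6$. For composite $N$, this holds at every $p\mid N$ if and only if it holds at the least prime factor $p$. That forces $p\leq5$. We obtain $N\in\{4,6,8,10,12\}$ for $p=2$, $N\in\{9,15\}$ for $p=3$, and $N=25$ for $p=5$.
\end{proof}

\appendix

\section{Appendix -- The modular curve and its cusps}\label{ap:curve}

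Let $\cY=\cY_1(N)$ be the stack over $W$ of elliptic curves with a point of exact order $N$ in the sense of Drinfeld. It is regular, and finite flat over $\mathcal M_{1,1}$ \cite[Theorem 5.1.1]{KM85}. Let $\cX$ be the normalization of $\overline{\mathcal M}_{1,1}$ in $\cY$, as in \cite[IV.3]{DR73}. Its coarse space $X$ is a normal proper flat $W$-curve with generic fiber $X_1(N)_K$.

We use the following description of the special fiber \cite[Theorem 13.5.4 and \S12.6]{KM85}.

\begin{thm}
For $0\leq i\leq r$, consider the locus in $X_k$ where $E$ is ordinary and $Q$ has order $p^i$ in $E(k)$. This locus is irreducible, and it is open and closed in the ordinary locus. Its closure $C_i$ contains every supersingular point. The curves $C_0,\dots,C_r$, with their reduced structure, are the irreducible components of $X_k$.
\end{thm}

The local structure at the cusps is also standard. We include the computation because we need it in a precise form.

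\begin{prop}\label{prop:cusps}
At the specialization of a cusp of type $i$, the completed local ring of $\cX$ is $W[\zeta_{p^{r-i}}][[t]]$, and the closure of the cusp is given by $t=0$. This point lies on $C_i$ and on no other component. It has no non-trivial automorphisms if $Mp^i\geq5$.

Consequently $\cX$ is regular. For $i\geq\beta$, the component $C_i$ has multiplicity $m_i$ in $X_k$. Moreover, each cusp of $X_K$ of type $i\geq\beta$ has degree $m_i$, and its closure meets $C_i$ transversally at one smooth point of $C_i$.
\end{prop}

\begin{proof}
The completion of $\overline{\mathcal M}_{1,1}$ at its cusp is given by the Tate curve over $W[[q]]$, with automorphism group $\{\pm1\}$. Let $P=w$ be a point of exact order $N$ on the Tate curve, with parameter $x=n/d$ in lowest terms. Then $w^d=q^n\zeta$, where $\zeta$ is a primitive $(N/d)$th root of unity. Choose integers $e,f$ with $en+fd=1$, and put $t=w^eq^f$. Then
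\[
q=\zeta^{-e}t^d,\qquad w=\zeta^ft^n.
\]
So the normalization of $W[[q]]$ in the scheme of such points is a product of rings $W[\zeta][[t]]$. The factors are indexed by $x$ and by the reduction of $\zeta$ in $k$. If the type is $i$, then $W[\zeta]=W[\zeta_{p^{r-i}}]$.

Let $d'$ be the prime-to-$p$ part of $N/d$, so that $dd'=Mp^i$. The special fiber has a single branch at this point. Over $k((t))$ the point $P$ has order $dd'$, so this branch belongs to $C_i$.

The automorphism $-1$ sends $(x,\zeta)$ to $(-x,\zeta^{-1})$. It can fix a factor only if $d\leq2$ and $d'\leq2$, and then $Mp^i\leq4$. The remaining assertions can be read off from the local ring.
\end{proof}

\begin{prop}\label{prop:rigid}
The map $\cX\to X$ is an isomorphism outside $\bigcup_{i<\beta}C_i$. In particular, $X$ is regular there.
\end{prop}

\begin{proof}
It suffices to show that geometric points outside this union have no non-trivial automorphisms. For cusps in characteristic $p$, this is part of Proposition \ref{prop:cusps}. A cusp in characteristic zero fixed by $-1$ would have $d\leq2$ and $N/d\leq2$, which contradicts $N\geq5$.

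At any other point outside the union, $P$ has order at least $5$ in the group of geometric points of $E$. Indeed, a supersingular point lies outside the union only when $\beta=0$, and then $P$ has order $M\geq5$. An automorphism $\alpha\neq1$ of $E$ fixes at most $\deg(\alpha-1)\leq4$ points. So it cannot fix $P$.
\end{proof}

\section{Appendix -- The Tate normal form}\label{ap:tate}

Let $(E,P)$ be a pair such that $P$, $2P$ and $3P$ are non-zero in every fiber. It has a unique Weierstrass equation of the form
\[
y^2+(1-\mu)xy-\lambda y=x^3-\lambda x^2,\qquad P=(0,0).
\]
Having exact order $N$ is a closed condition \cite[\S1.3]{KM85}. So the corresponding open part of $\cY$ is a closed subscheme of $\Spec W[\lambda,\mu,\Delta^{-1}]$, where $\Delta$ is the discriminant. Put
\[
\rho=\lambda/\mu,\qquad\sigma=\mu^2/(\lambda-\mu).
\]
Over any field, and wherever the expressions are defined, the group law gives
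\[
x(2P)=\lambda,\qquad x(3P)=\mu,\qquad x(4P)=\rho(\rho-1),\qquad x(5P)=\rho\sigma(\sigma-1).
\]
See \cite{Kub76,Sut12} for these classical coordinates. The first division values are
\begin{equation}\label{eq:psi}
\psi_2=-\lambda,\qquad\psi_3=-\lambda^3,\qquad\psi_4=\lambda^5\mu,\qquad\psi_5=\lambda^8(\lambda-\mu).
\end{equation}

\begin{lem}\label{lem:tate}
Let $n=Mp^i$.
\begin{enumerate}
\item[a.] If $n\in\{5,6\}$, the ordinary locus of $C_i$ is smooth and $k(C_i)=k(\mu)$.
\item[b.] If $n=8$, then $k(C_i)=k(\rho)$. If $n=9$, then $k(C_i)=k(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the ordinary locus of $C_i$, the point $P$ has order $n$ in each fiber. So this locus is a locally closed integral curve in the $(\lambda,\mu)$-plane over $k$.

If $n=5$, then $x(2P)=x(3P)$, so $\lambda=\mu$. If $n=6$, then $x(2P)=x(4P)$, so $\lambda=\mu+\mu^2$. Both equations define smooth curves with coordinate $\mu$. This proves (a).

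If $n\in\{8,9\}$, then $\lambda$, $\mu$ and $\lambda-\mu$ are non-zero by (\ref{eq:psi}). We have $\mu=\sigma(\rho-1)$ and $\lambda=\rho\mu$, so $k(C_i)=k(\rho,\sigma)$. For $n=8$, the relation $x(3P)=x(5P)$ gives $\sigma=2-1/\rho$. For $n=9$, the relation $x(4P)=x(5P)$ gives $\rho=\sigma^2-\sigma+1$. This proves (b).
\end{proof}

\begin{thebibliography}{ADI+23}

\bibitem[ADI+23]{ADI23} V.~Arena, A.~Di~Lorenzo, G.~Inchiostro, S.~Mathur, S.~Obinna and M.~Pernice, \emph{A criterion for smooth weighted blow-downs}, arXiv preprint, 2023.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[CES03]{CES03} B.~Conrad, B.~Edixhoven and W.~Stein, \emph{$J_1(p)$ has connected fibers}, Doc. Math. \textbf{8} (2003).

\bibitem[DR73]{DR73} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular Functions of One Variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973.

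\bibitem[Dri73]{Dri73} V.~G. Drinfeld, \emph{Two theorems on modular curves}, Funct. Anal. Appl. \textbf{7} (1973).

\bibitem[Edi90]{Edi90} B.~Edixhoven, \emph{Minimal resolution and stable reduction of $X_0(N)$}, Ann. Inst. Fourier \textbf{40} (1990).

\bibitem[Edi91]{Edi91} B.~Edixhoven, \emph{L'action de l'alg\`ebre de Hecke sur les groupes de composantes des jacobiennes des courbes modulaires est ``Eisenstein''}, Ast\'erisque \textbf{196--197} (1991).

\bibitem[KL81]{KL81} D.~Kubert and S.~Lang, \emph{Modular Units}, Springer, 1981.

\bibitem[Kli23]{Kli23} A.~Kling, \emph{Comparison of integral structures on the space of modular forms of full level $N$}, arXiv preprint, 2023.

\bibitem[KM85]{KM85} N.~Katz and B.~Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Ann. of Math. Studies \textbf{108}, Princeton University Press, 1985.

\bibitem[Kub76]{Kub76} D.~Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976).

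\bibitem[Liu02]{Liu02} Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem[Lor95]{Lor95} D.~Lorenzini, \emph{Torsion points on the modular Jacobian $J_0(N)$}, Compositio Math. \textbf{96} (1995).

\bibitem[Maz77]{Maz77} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, with an appendix by B.~Mazur and M.~Rapoport, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem[Mei22]{Mei22} L.~Meier, \emph{Additive decompositions for rings of modular forms}, Doc. Math. \textbf{27} (2022).

\bibitem[Ols05]{Ols05} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005).

\bibitem[Rib88]{Rib88} K.~Ribet, \emph{On the component groups and the Shimura subgroup of $J_0(N)$}, S\'eminaire de Th\'eorie des Nombres de Bordeaux, 1987--1988.

\bibitem[Str23]{Str23} M.~Streng, \emph{Generators of the group of modular units for $\Gamma^1(N)$ over the rationals}, Ann. H. Lebesgue \textbf{6} (2023).

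\bibitem[Sut12]{Sut12} A.~Sutherland, \emph{Constructing elliptic curves over finite fields with prescribed torsion}, Math. Comp. \textbf{81} (2012).

\end{thebibliography}

\end{document}
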